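\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,hyperref}
\def\W{\mathcal{W}}
\def\cV{\mathcal{V}}
\def\cT{\mathcal{T}}
\def\cF{\mathcal{F}}
\def\inn{\mathrm{in}}
\def\out{\mathrm{out}}
\def\Ob{\bar{\Omega}}
\def\bR{\mathbf{R}}
\def\bV{\mathbf{V}}
\def\bL{\mathbf{L}}
\def\tr{\operatorname{tr}}
\def\Tr{\operatorname{Tr}}
\def\dd{\mathrm{d}}
\def\Uh{\hat{\mathcal{U}}}
\def\SP{\Sigma^{\mathrm{P}}}

\begin{document}

\title{Analytical resummation of $k_t$ clustering at finite $N_c$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sum to all orders, at single-logarithmic accuracy and with full color, the distribution of a non-global observable that vetoes $k_t$ jets in a fixed region. The result is a finite sum, each term of which involves only soft-gluon evolution \emph{without} clustering. Its successive truncations are upper and lower bounds. For primary emissions the sum is explicit. It shows that the series of clustering logarithms converges everywhere, whereas the series for its exponent has a finite radius of convergence. We also prove, for any $N_c$, that the $k_t$ gap fraction stays above a positive geometric constant however small the veto, while the anti-$k_t$ gap fraction for a wide rapidity slice falls at least exponentially.
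\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Intro}

Many collider measurements restrict the jet activity in part of the detector. Their distributions contain large logarithms of the veto scale, whose coefficients depend on the jet algorithm. The dependence is particularly intricate for the $k_t$ algorithm \cite{Catani,EllisSoper}. Unlike anti-$k_t$ \cite{antikt}, it treats the softest particle first, so that any emitted gluon can change the fate of those that follow.

Two towers of single logarithms arise. Correlated emissions give the non-global logarithms (NGLs) of Dasgupta and Salam \cite{DS1,DS2}. Without clustering these obey closed equations: the Banfi--Marchesini--Smye (BMS) equation at large $N_c$ \cite{BMS}, and a Langevin equation for Wilson lines at finite $N_c$ \cite{Weigert,HattaUeda}. Clustering reduces the NGLs \cite{Appleby}, but it generates clustering logarithms (CLs), which are present even for independent emissions \cite{BanfiDasgupta}. For the energy flow between jets, the CLs were written in Ref.~\cite{Delenda} as the exponential of a series in the jet radius, of which the first terms were computed.

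Khelifa-Kerfa \cite{KK} gave a formula for the $k_t$-clustered integrand, containing both towers, at any order $n$. It has $2^{n-1}$ terms and was inferred from explicit calculations through four loops. It has since been used to obtain NGLs through four loops \cite{KKdijet,KKVH} and CLs through six \cite{KKsix}. Fixed-order results also exist for the Cambridge/Aachen algorithm \cite{KKCA,KKCA2} and, through six loops at finite $N_c$, for unclustered NGLs \cite{KKNGL}.

On the all-orders side, Becher and Haag \cite{BH} derived a factorization theorem for clustered cross sections, whose anomalous dimension is now known at two loops \cite{BHS}. Their evolution equation holds for any $N_c$, but its kernel contains a clustering condition that depends on all earlier emissions. It has been solved with a large-$N_c$ shower. They observed that clustering erodes the gap, in extreme cases so much that the cross section ceases to depend on the veto. We know of no reduction of the clustered problem to the closed equations of Refs.~\cite{BMS,Weigert,HattaUeda}, and of no closed form even for the CLs alone.

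In this paper we prove the formula of Ref.~\cite{KK} and then sum it over $n$. The idea is to expand in the number of soft \emph{jets} in the vetoed region. Unlike the number of loops or of gluons, this number is bounded by geometry. We obtain three results:
\begin{enumerate}
\item The full-color distribution is the finite sum \eqref{eq:master}. Each term is computable from the unclustered BMS or Langevin equation.
\item For primary emissions the sum takes the closed form \eqref{eq:closed}, and the $n$-loop integrand is a single step function. The series for the exponent has a finite radius of convergence, Eq.~\eqref{eq:radius}.
\item For any $N_c$, the distribution obeys the veto-independent lower bound \eqref{eq:plateau}.
\end{enumerate}

Some of the ingredients have precedents. An expansion in resolved soft subjets, which does not terminate, underlies the dressed-gluon approach to unclustered NGLs \cite{LMN}. The rule that selects strongly ordered $k_t$ jets is known in stochastic geometry as Mat\'ern's second hard-core thinning, whose low-order densities for Poisson input are classical \cite{Matern,Chiu}. Hierarchies for the probabilities of empty regions are standard in random sequential adsorption \cite{Evans}.

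Section~\ref{sec:Gen} sets up the observable, the amplitudes and the algorithm. The fixed-order integrand is derived in Sec.~\ref{sec:FO} and resummed in Sec.~\ref{sec:All}. Primary emissions are treated in Sec.~\ref{sec:Prim} and the small-veto limit in Sec.~\ref{sec:Limit}. We conclude in Sec.~\ref{sec:Con}.

\section{Generalities}
\label{sec:Gen}

\subsection{Observable and eikonal amplitudes}

A direction is a point $x=(\eta,\phi)$ of the rapidity--azimuth cylinder. We write $\dd x=\dd\eta\,\dd\phi/2\pi$, and $\Delta(x,y)$ for the usual distance. The jet radius is $R\le\pi$, and $D_x$ is the open disc of radius $R$ around $x$. For a region $A$, $|A|=\int_A\dd\eta\,\dd\phi$ is its area.

The vetoed region $\cV$ is fixed, bounded and of non-zero area, but otherwise arbitrary. The set of points at a distance less than $r$ from it is denoted $\cV_r$. We take the hard partons to be at least a distance $R$ from $\cV$. This is no restriction, since a soft $k_t$ jet cannot form closer than $R$ to a hard parton.

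Let $\Sigma$ be the fraction of events in which the jets with axes in $\cV$ carry a total transverse momentum below $vQ$, where $Q$ is the hard scale. As in Ref.~\cite{KK}, we use eikonal amplitudes with strong ordering, $Q\gg k_{t1}\gg k_{t2}\gg\cdots$, and omit Glauber phases. At this accuracy $\Sigma$ is the probability that no jet in $\cV$ is harder than $vQ$. It depends on $v$ through
\begin{equation}
t=\int_{vQ}^{Q}\frac{\dd k_t}{k_t}\,\frac{\alpha_s(k_t)}{\pi}.
\end{equation}
Replacing $vQ$ by $k_{ti}$ defines the ``time'' $s_i$ of gluon $i$. Harder gluons are earlier.

We use the color density-matrix form of the amplitudes (see, e.g., Refs.~\cite{BH,AM,NV}). With $z=\eta+i\phi$, define the real functions $f^1,f^2$ and the currents
\begin{equation}
f^1+if^2\equiv f(x;y)=\frac{1}{\sqrt2}\coth\frac{z_x-z_y}{2},\qquad
J^a_\lambda(x)=\sum_i f^\lambda(x;x_i)\,T_i^a ,
\label{eq:J}
\end{equation}
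where $i$ runs over the hard partons and the real gluons already emitted. The identity $\cosh\eta-\cos\phi=2|\sinh(z/2)|^2$ gives the usual antenna function,
\begin{equation}
|f(x;x_i)-f(x;x_j)|^2=\frac{k_t^2\;p_i\cdot p_j}{(p_i\cdot k)(p_j\cdot k)}\equiv w_{ij}(x).
\end{equation}
A real or virtual gluon in direction $x$ acts on a color-singlet density matrix $\rho$ as
\begin{equation}
\bR(x)\rho=J^a_\lambda\,\rho\,J^b_\lambda\otimes|a\rangle\langle b|,\qquad
\bV(x)\rho=-\tfrac12\{\Gamma(x),\rho\},\qquad
\Gamma=J^a_\lambda J^a_\lambda=-\sum_{i<j}w_{ij}\,T_i\cdot T_j .
\label{eq:RV}
\end{equation}
Repeated color and polarization indices are summed, and the last equality uses color conservation. Let $\rho_0$ be the Born density matrix, with unit trace. The squared amplitude for a configuration $\mathrm X$ of real (R) and virtual (V) gluons is
\begin{equation}
\W^{\mathrm X}_{1\dots n}=\tr\left[\mathbf X_n(x_n)\cdots\mathbf X_1(x_1)\rho_0\right],\qquad \mathbf X_i\in\{\bR,\bV\}.
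\end{equation}
Since $\tr[(\bR+\bV)\rho]=0$, it changes sign when the softest gluon is turned from real to virtual.

To separate real from virtual terms we need a collinear regulator. We set $f(x;y)=0$ if $\Delta(x,y)<\delta$ or $|\eta_x|>Y$, where $\delta<R/2$ and $\cV_R$ lies within $|\eta|<Y$. Our identities hold for every such $\delta$ and $Y$, and the bound \eqref{eq:plateau} does not depend on them.

Summing the virtual corrections, the weight for having exactly the real gluons $(x_1,s_1),\dots,(x_n,s_n)$ before time $t$ is the trace of
\begin{equation}
e^{(t-s_n)\bV}\,\bR(x_n)\cdots e^{(s_2-s_1)\bV}\,\bR(x_1)\,e^{s_1\bV}\rho_0,\qquad \bV=\int\dd x\,\bV(x).
\label{eq:history}
\end{equation}
Each factor has the form $\rho\mapsto\sum B\rho B^\dagger$, so the weights are non-negative. They add up to one, as shown in the Appendix. They are therefore probabilities at any $N_c$, and we write $\langle\cdots\rangle$ for the corresponding average. Given a history, the rate of the next emission is
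\begin{equation}
\gamma(x)=\tr[\Gamma(x)\hat\rho\,],
\label{eq:rate}
\end{equation}
where $\hat\rho$ is the matrix \eqref{eq:history} normalized to unit trace.

\subsection{The $k_t$ jet algorithm}

The algorithm repeatedly finds the smallest of the distances
\begin{equation}
d_{ij}=\min(k_{ti}^2,k_{tj}^2)\,\Delta(x_i,x_j)^2/R^2,\qquad d_{iB}=k_{ti}^2 .
\end{equation}
If it is a $d_{ij}$ the pair is merged, and if it is a $d_{iB}$ particle $i$ is removed as a jet. We define $\Omega_{ij}=\Theta(R-\Delta(x_i,x_j))$ and $\Ob_{ij}=1-\Omega_{ij}$, together with $\Theta_i^\inn=\Theta(x_i\in\cV)$ and $\Theta_i^\out=1-\Theta_i^\inn$.

With strong ordering the outcome is simple \cite{Delenda,BH}. All distances involving the softest real gluon are smaller than all the others. That gluon is therefore merged if some harder parton lies within $R$ of it, and becomes a jet otherwise. In both cases the remaining directions are unchanged, and the argument repeats. By induction, a gluon is a jet axis if and only if no harder real parton was emitted within $R$ of it. Hence the real gluon $i$ is the axis of a jet in $\cV$ precisely when $\chi_i=1$, where
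\begin{equation}
\chi_i=\Theta_i^\inn\prod_{j<i,\ j\ \mathrm{real}}\Ob_{ji}.
\label{eq:chi}
\end{equation}

Let $M$ be the largest number of points that fit in $\cV$ at mutual distances of at least $R$. Discs of radius $R/2$ around such points are disjoint. The number $N=\sum_i\chi_i$ of jets in $\cV$ thus obeys
\begin{equation}
N\le M\le\frac{4\,|\cV_{R/2}|}{\pi R^2}.
\label{eq:M}
\end{equation}

\section{Fixed order}
\label{sec:FO}

Gluons softer than $vQ$ do not affect the $\chi_i$ of harder ones, and they cancel between real and virtual terms. We therefore keep only gluons with $s_i<t$. The measurement operator \cite{SZ,KK} is then
\begin{equation}
\Uh_n=\Theta(N=0)=\prod_{i\ \mathrm{real}}(1-\chi_i).
\label{eq:U}
\end{equation}
Summing over the two states of the softest gluon leaves $(1-\chi_n)-1=-\chi_n$. Let $B$ be the set of the other real gluons, and label each amplitude by its real gluons. Then
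\begin{equation}
\sum_{\mathrm X}\Uh_n\W^{\mathrm X}_{1\dots n}
=-\Theta_n^\inn\sum_{B\subseteq\{1,\dots,n-1\}}\W_{1\dots n}^{B\cup\{n\}}
\prod_{k\in B}\Ob_{kn}\Big(1-\Theta_k^\inn\prod_{j\in B,\,j<k}\Ob_{jk}\Big).
\label{eq:nloop}
\end{equation}
With all indices in $B$, the bracket telescopes:
\begin{equation}
1-\Theta_k^\inn\prod_{j<k}\Ob_{jk}
=\Theta_k^\out+\Theta_k^\inn\sum_{j<k}\Omega_{jk}\prod_{j<l<k}\Ob_{lk}.
\end{equation}
Inserting this in Eq.~\eqref{eq:nloop} gives the $n$-loop formula of Ref.~\cite{KK} term by term, which proves it for all $n$.

For the resummation it is better to multiply out the brackets in Eq.~\eqref{eq:nloop}. At two loops this gives
\begin{equation}
\sum_{\mathrm X}\Uh_2\W^{\mathrm X}_{12}
=-\Theta_2^\inn\left[\W_{12}^{\mathrm{VR}}+\Ob_{12}\W_{12}^{\mathrm{RR}}\right]
+\Theta_1^\inn\Theta_2^\inn\,\Ob_{12}\,\W_{12}^{\mathrm{RR}}.
\end{equation}
In the first term gluon 2 is a jet in $\cV$. Once $x_2$ is held fixed, gluon 1 sees an ordinary geometric veto on the disc $D_{x_2}$. The second term corrects for events with two jets. We now show that this structure persists to all orders.

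\section{All orders}
\label{sec:All}

\subsection{The resummed distribution}

From here on a state is a collection of density matrices, one for each list of real gluons, and $\Tr$ includes the sum and integral over lists. Evolution without clustering, with real emission forbidden in a fixed region $A$, is generated by
\begin{equation}
\bL_A=\int\dd x\left[\bV(x)+\Theta(x\notin A)\,\bR(x)\right].
\end{equation}
That is, $e^{s\bL_A}$ is the sum of the histories \eqref{eq:history} of duration $s$ that emit no gluon into $A$.

Let $\rho_A(t)$ be the sum of the histories with no gluon in $A$ \emph{and} no $k_t$ jet in $\cV$. Each history then carries the factor $\prod_i\Theta(x_i\notin A)(1-\chi_i)$, and $\Sigma=\Tr\rho_\emptyset$. A new, softest, real gluon at $x$ multiplies this factor by
\begin{equation}
\Theta(x\notin A)-\Theta(x\in\cV\setminus A)\prod_{j}\Theta(x_j\notin D_x),
\label{eq:step}
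\end{equation}
where $j$ runs over the earlier real gluons. The only effect of the product is to enlarge $A$ to $A\cup D_x$. Hence, at each multiplicity,
\begin{equation}
\partial_t\rho_A=\bL_A\,\rho_A-\int_{\cV\setminus A}\dd x\;\bR(x)\,\rho_{A\cup D_x},\qquad\rho_A(0)=\rho_0 .
\label{eq:hier}
\end{equation}
In integral form,
\begin{equation}
\rho_A(t)=e^{t\bL_A}\rho_0-\int_0^t\dd s\int_{\cV\setminus A}\dd x\;e^{(t-s)\bL_A}\,\bR(x)\,\rho_{A\cup D_x}(s).
\end{equation}

We iterate this equation starting from $A=\emptyset$. Each step adds a point of $\cV$ that lies outside the discs of all the previous points. After $M$ steps $\cV\setminus A$ is empty and the iteration stops. On taking the trace, the leftmost factor $e^{(t-s)\bL_\emptyset}$ drops out because it conserves probability. Labeling the points in order of time, we arrive at our main result:
\begin{equation}
\boxed{\;\Sigma(t)=\sum_{m=0}^{M}(-1)^m S_m(t),\qquad
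S_m(t)=\int_{\cV^m}\prod_{\ell=1}^m\dd x_\ell\prod_{k<\ell}\Ob_{k\ell}
\int_{0<t_1<\dots<t_m<t}\dd^m t\;\,\cT_m\;}
\label{eq:master}
\end{equation}
with $S_0=1$ and
\begin{equation}
\cT_m=\Tr\left[\bR(x_m)\,e^{(t_m-t_{m-1})\bL_{A_m}}\cdots\bR(x_2)\,e^{(t_2-t_1)\bL_{A_2}}\,\bR(x_1)\,e^{t_1\bL_{A_1}}\rho_0\right],
\qquad A_\ell=\bigcup_{k\ge\ell}D_{x_k}.
\label{eq:T}
\end{equation}
It has the following properties.
\begin{itemize}
\item It contains all CLs and NGLs, for any $N_c$ and any number of hard legs. The exponentials generate arbitrarily many gluons, but no clustering condition relates any two of them.

\item $\cT_m$ is the probability density for gluons at $(x_\ell,t_\ell)$, $\ell=1,\dots,m$, each with no harder gluon in its disc. By Eq.~\eqref{eq:chi} this is the inclusive density of $m$ jets, so that $S_m=\big\langle\binom Nm\big\rangle$. Each term is thus separately collinear safe. The probability of exactly $k$ jets in $\cV$ also follows, and equals $\sum_m(-1)^{m-k}\binom mk S_m$.

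\item For $N\ge1$ one has $\sum_{m\le k}(-1)^m\binom Nm=(-1)^k\binom{N-1}{k}$, and $\binom{N-1}{k}\le\binom{N}{k+1}$. Averaging gives the Bonferroni inequalities
\begin{equation}
0\le(-1)^k\Big[\sum_{m=0}^k(-1)^mS_m(t)-\Sigma(t)\Big]\le S_{k+1}(t).
\label{eq:Bonf}
\end{equation}
Since $S_m=\mathcal O(t^m)$, the truncation at $m=k$ is exact through $k$ loops. It is also a bound on $\Sigma$ at every $t$.

\item If the diameter of $\cV$ is less than $R$, then $M=1$ and $\Sigma=1-S_1$ exactly.
\end{itemize}

\subsection{Evaluation at large and finite $N_c$}

The regions $A_\ell$ are fixed before the evolution starts, so the methods of the unclustered problem apply to $\cT_m$. We read Eq.~\eqref{eq:T} from left to right, letting a time $s$ decrease from $t_m$ to $t_0\equiv0$.

At large $N_c$ each dipole $(ij)$ splits independently, at the rate $\frac{N_c}{2}w_{ij}(x)$. A geometric veto preserves this independence. The weight $G_{ij}(s)$ of everything that the dipole radiates after time $s$ therefore obeys the BMS equation \cite{BMS},
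\begin{equation}
-\partial_sG_{ij}=\frac{N_c}{2}\int\dd x\;w_{ij}(x)\left[\Theta(x\notin A_\ell)\,G_{ix}G_{xj}-G_{ij}\right],\qquad t_{\ell-1}<s<t_\ell .
\end{equation}
Start from $G_{ij}=1$ just above $t_m$, and on crossing each $t_\ell$ replace
\begin{equation}
G_{ij}\to G_{ij}+\epsilon_\ell\,\frac{N_c}{2}\,w_{ij}(x_\ell)\,G_{ix_\ell}G_{x_\ell j}.
\end{equation}
In a product over dipoles, the term linear in $\epsilon_\ell$ splits exactly one dipole at $x_\ell$, which is the action of $\bR(x_\ell)$. Thus $\cT_m$ is the coefficient of $\epsilon_1\cdots\epsilon_m$ in the product of $G_{ij}(0)$ over the Born dipoles.

At finite $N_c$ we use the random walk of Refs.~\cite{Weigert,HattaUeda}. Take a field $U(y)\in\mathrm{SU}(N_c)$, equal to unity just above $t_m$, and let $U^{ab}$ be its adjoint matrix. In each step $\dd s$ within $(t_{\ell-1},t_\ell)$, update it by
\begin{align}
U(y)&\to e^{i\alpha^a(y)T^a}\,U(y)\,e^{-i\beta^b(y)T^b},\label{eq:update}\\
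\alpha^a(y)&=\sqrt{\dd s}\int\dd x\,f^\lambda(x;y)\,\xi^a_\lambda(x),\notag\\
\beta^b(y)&=\sqrt{\dd s}\int\dd x\,f^\lambda(x;y)\left[\Theta(x\notin A_\ell)\,\xi^a_\lambda(x)U^{ab}(x)+\Theta(x\in A_\ell)\,\xi'^{\,b}_\lambda(x)\right],\notag
\end{align}
where $\xi$ and $\xi'$ are independent unit Gaussian white noises. For any list of partons let $\mathbb U=\bigotimes_iU(x_i)$, each factor being in the representation of its parton. Expand to first order in $\dd s$ and use the orthogonality of $U^{ab}$. The mean change of $\mathbb U$ is
\begin{equation}
\dd s\int\dd x\left[\Theta(x\notin A_\ell)\,J^a_\lambda\,\mathbb U\,U^{ab}(x)\,J^b_\lambda-\tfrac12\{\Gamma(x),\mathbb U\}\right].
\end{equation}
By Eq.~\eqref{eq:RV}, the step turns $\Tr[\mathbb U\rho]$ into $\Tr[\mathbb U(1+\dd s\,\bL_{A_\ell})\rho]$ on average, for every $\rho$.

On crossing $t_\ell$, apply one further update of the form \eqref{eq:update}, with
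\begin{equation}
\alpha^a(y)=\epsilon_\ell\,f^\lambda(x_\ell;y)\,\zeta^a_\lambda,\qquad
\beta^b(y)=\epsilon'_\ell\,f^\lambda(x_\ell;y)\,\zeta^a_\lambda\,U^{ab}(x_\ell),
\end{equation}
where the $\zeta^a_\lambda$ are fresh unit Gaussian numbers. The mean of $\partial_{\epsilon_\ell}\partial_{\epsilon'_\ell}\mathbb U$ at zero is $J^a_\lambda\mathbb U\,U^{ab}(x_\ell)J^b_\lambda$, which inserts $\bR(x_\ell)$. Composing the steps and letting $\dd s\to0$, we find
\begin{equation}
\cT_m=\prod_{\ell=1}^m\frac{\partial^2}{\partial\epsilon_\ell\,\partial\epsilon'_\ell}\;
\mathbb E\,\tr\left[\mathbb U(s=0)\,\rho_0\right]\Big|_{\epsilon=\epsilon'=0},
\label{eq:Langevin}
\end{equation}
where $\mathbb E$ is the average over the noises. Only the Wilson lines of the Born partons appear in the final trace. Equations~\eqref{eq:master} and \eqref{eq:Langevin} thus express the $k_t$-clustered distribution at finite $N_c$ without any multi-gluon color space.

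\section{Primary emissions}
\label{sec:Prim}

\subsection{Closed form}

For primary emissions off a hard $q\bar q$ dipole, each gluon contributes a factor $\pm C_Fw_{q\bar q}(x)$, with the minus sign if it is virtual. Define the measure $\mu(\dd x)=C_Fw_{q\bar q}(x)\,\dd x$. Then $\bL_A$ is replaced by the number $-\mu(A)$. Set
\begin{equation}
a_\ell=\mu(D_{x_\ell}\cup\dots\cup D_{x_m}),\qquad a_{m+1}=0 .
\end{equation}
The time integral in Eq.~\eqref{eq:master} is a convolution of the functions $e^{-a_\ell t}$, with Laplace transform $\prod_{\ell=1}^{m+1}(\nu+a_\ell)^{-1}$. The $a_\ell$ are distinct for almost all configurations, because a neighborhood of $x_\ell$ lies outside the later discs. Partial fractions then give
\begin{equation}
\SP(t)=1+\sum_{m=1}^M(-1)^m\int_{\cV^m}\prod_{i=1}^m\mu(\dd x_i)\prod_{i<j}\Ob_{ij}\;
\sum_{\ell=1}^{m+1}\frac{e^{-a_\ell t}}{\prod_{k\ne\ell}(a_k-a_\ell)},
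\label{eq:closed}
\end{equation}
where $k$ also runs from $1$ to $m+1$. This resums the Sudakov factor and all CLs, with their full dependence on $R$. As $t\to\infty$ the sum over $\ell$ increases to $1/(a_1\cdots a_m)$. The limit $\SP(\infty)$ is therefore purely geometric and independent of $C_F$.

As an example, take the dipole along the axis, so that $w_{q\bar q}=2$, and let $\cV$ have diameter less than $R$. Then
\begin{equation}
\SP(t)=1-\frac{|\cV|}{\pi R^2}\left(1-e^{-C_FR^2t}\right),
\label{eq:patch}
\end{equation}
to be compared with $e^{-C_F|\cV|t/\pi}$ without clustering.

\subsection{The coefficient at any order}

Let $I_n(A)$ be the sum over real and virtual configurations of $\prod_{i\,\mathrm{real}}\Theta(x_i\notin A)(1-\chi_i)$, with a factor $-1$ for each virtual gluon. Summing over the softest gluon with the help of Eq.~\eqref{eq:step} gives
\begin{equation}
I_n(A)=-\Theta(x_n\in A)\,I_{n-1}(A)-\Theta(x_n\in\cV\setminus A)\,I_{n-1}(A\cup D_{x_n}),\qquad I_0=1 .
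\end{equation}
The two terms are mutually exclusive and have the same sign. Hence $I_n(\emptyset)=(-1)^n\Xi_n$, where $\Xi_n$ equals $0$ or $1$, and
\begin{equation}
\SP(t)=\sum_{n\ge0}\frac{(-t)^n}{n!}\,c_n,\qquad c_n=\int\prod_{i=1}^n\mu(\dd x_i)\;\Xi_n .
\label{eq:cn}
\end{equation}

The recursion determines $\Xi_n$ as follows. Go through the gluons from the softest to the hardest, and call a gluon a seed unless it lies within $R$ of a previous seed. Then $\Xi_n=1$ if and only if all the seeds lie in $\cV$. The seeds are exactly the jet axes that the \emph{anti}-$k_t$ algorithm would find if the energy ordering were reversed.

Let $\mu_{\rm tot}$ be the regulated measure of the whole cylinder. The number of primary gluons is Poisson distributed with mean $\mu_{\rm tot}t$, and their directions are independent. Equation~\eqref{eq:cn} is therefore a duality between the two algorithms,
\begin{equation}
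\SP_{k_t,\,\cV}(-t)=e^{\mu_{\rm tot}t}\;\SP_{\text{anti-}k_t,\,\cV^c}(t).
\end{equation}
On the right the gluons are clustered among themselves, and jets are vetoed in the complement $\cV^c$.

At two and three loops the rule gives
\begin{align}
\Xi_2&=\Theta_2^\inn\left[\Theta_1^\inn+\Theta_1^\out\Omega_{12}\right],\notag\\
\Xi_3&=\Theta_3^\inn\left[\Theta_1^\inn\Theta_2^\inn+\Theta_1^\inn\Theta_2^\out\Omega_{23}
+\Theta_1^\out\Theta_2^\out\Omega_{13}\Omega_{23}
+\Theta_1^\out\Theta_2^\inn\left(\Omega_{13}+\Ob_{13}\Ob_{23}\Omega_{12}\right)\right].
\end{align}
The first term in each line belongs to the Sudakov factor. The others agree with Eqs.~(2.5) and (2.6) of Ref.~\cite{Delenda}.

\subsection{Convergence and exponentiation}

Let $a=\mu(\cV_R)$. It stays finite without the regulator if the hard partons are strictly farther than $R$ from $\cV$. We have $\Xi_n=1$ when all the gluons are in $\cV$, and $\Xi_n=0$ unless all are in $\cV_R$. It follows that
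\begin{equation}
\mu(\cV)^n\le c_n\le a^n,\qquad|\SP(t)-1|\le e^{a|t|}-1\quad\text{for all complex }t .
\label{eq:entire}
\end{equation}
The fixed-order series therefore alternates in sign and converges for all $t$.

CLs are usually presented in exponentiated form \cite{Delenda,KKsix},
\begin{equation}
\SP=e^{g(t)},\qquad g(t)=\sum_{n\ge1}\frac{(-t)^n}{n!}\,\cF_n,\qquad
\cF_2=\int\mu(\dd x_1)\,\mu(\dd x_2)\,\Theta_1^\out\Theta_2^\inn\,\Omega_{12}>0 .
\end{equation}
The radius of convergence $r$ of the series for $g$ satisfies
\begin{equation}
\frac{\ln2}{a}\le r\le\frac{4a}{\cF_2}.
\label{eq:radius}
\end{equation}
The lower bound holds because, by Eq.~\eqref{eq:entire}, $\SP$ has no zero for $|t|<\ln2/a$. For the upper bound take any $r'<r$. On the disc $|t|\le r'$ the function $g$ is analytic, with $g(0)=0$ and $\operatorname{Re}g=\ln|\SP|\le ar'$. Carath\'eodory's inequality bounds the modulus of the $k$th Taylor coefficient of such a function by $2\max\operatorname{Re}g/r'^k$. For $k=2$ it reads $\cF_2/2\le2a/r'$, which proves Eq.~\eqref{eq:radius}.

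Consequently $\limsup_n(|\cF_n|/n!)^{1/n}=1/r>0$. For a fixed vetoed region the irreducible CL coefficients must grow factorially along a subsequence, however small the first few may be. The cause is the complex zeros of $\SP$. In the example \eqref{eq:patch} they lie at
\begin{equation}
C_FR^2\,t=-\ln\left(\pi R^2/|\cV|-1\right)+i\pi(2k+1),\qquad k\in\mathbb Z .
\end{equation}
Truncated exponents can be accurate at small $t$, as found in Ref.~\cite{Delenda}, but they do not converge for $t>r$. Equation~\eqref{eq:closed} has no such limitation.

\section{Small-veto limit}
\label{sec:Limit}

We return to the full theory, with correlated emissions and exact color. Since $N$ cannot decrease with time, $\Sigma(t)$ is non-increasing. We shall show that its limit is not zero:
\begin{equation}
\Sigma(t)\ge(1+\kappa)^{-K}\quad\text{for all }t,\qquad
\kappa=\frac{16\,|\cV|}{\pi R^2},\qquad K=\frac{16\,|\cV_R|}{\pi R^2}.
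\label{eq:plateau}
\end{equation}
The bound is independent of $N_c$, of the Born process and of the regulator. The proof compares the rate of vetoed emissions with that of a class of harmless emissions which can occur only a bounded number of times.

Fix a history up to some time. Let $d(x)$ be the distance from $x$ to the nearest real parton, hard or soft, and $e(x)$ the distance from $x$ to $\cV$. Define
\begin{equation}
E=\{x\in\cV:\ d(x)\ge R\},\qquad
H=\{x:\ d(x)>R/2,\ e(x)<R/2\}\setminus E .
\end{equation}
By Eq.~\eqref{eq:chi}, the next gluon makes a jet in $\cV$ exactly when it falls in the exposed region $E$. A gluon falling in $H$ is harmless.

The first step is the inequality
\begin{equation}
\int_E\dd x\,\gamma(x)\le\kappa\int_H\dd x\,\gamma(x).
\label{eq:compare}
\end{equation}
The functions $f^\lambda(x;x_i)$ are the real and imaginary parts of holomorphic functions. They are thus harmonic in $x$ wherever $d(x)>\delta$ and $|\eta|<Y$. By Eq.~\eqref{eq:rate}, $\gamma(x)$ is the sum of the squared moduli of the matrix elements of $J^a_\lambda(x)\hat\rho^{1/2}$. It is therefore subharmonic there, whatever the number of partons and their color state.

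Suppose that $E$ is not empty. It lies in the bounded open set
\begin{equation}
O=\{x:\ d(x)>3R/4,\ e(x)<R/4\}.
\end{equation}
By the maximum principle there is a boundary point $y$ of $O$ with $\gamma(x)\le\gamma(y)$ for all $x\in E$. At that point $d(y)\ge3R/4$ and $e(y)\le R/4$, and at least one of these is an equality.

Consider the open disc of radius $R/4$ around $y$. Throughout it $d>R/2$ and $e<R/2$. If $d(y)=3R/4$ then $d<R$ on the disc, and if $e(y)=R/4$ then $e>0$ on it. In either case the disc misses $E$, so it is contained in $H$. A subharmonic function does not exceed its mean over a disc, and $\gamma\ge0$. Hence
\begin{equation}
\gamma(y)\le\frac{16}{\pi R^2}\int_H\dd\eta\,\dd\phi\;\gamma .
\end{equation}
Integrating $\gamma(x)\le\gamma(y)$ over $E\subseteq\cV$ gives Eq.~\eqref{eq:compare}.

The second step is a count. Let $N_H$ be the number of gluons that fell in $H$, as it stood at the moment of their emission. These gluons lie in $\cV_{R/2}$ and are more than $R/2$ apart. Discs of radius $R/4$ around them are disjoint and contained in $\cV_R$. Thus $N_H\le K$ in every event.

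Finally, let $Z=\Theta(N=0)\,(1+\kappa)^{N_H}$. An emission into $E$ changes $Z$ by $-Z$, an emission into $H$ changes it by $\kappa Z$, and any other emission leaves it unchanged. By Eq.~\eqref{eq:compare},
\begin{equation}
\frac{\dd}{\dd t}\langle Z\rangle=\Big\langle Z\Big(\kappa\int_H\dd x\,\gamma-\int_E\dd x\,\gamma\Big)\Big\rangle\ge0 .
\end{equation}
Since $Z=1$ initially, $1\le\langle Z\rangle\le(1+\kappa)^K\,\Sigma(t)$. This proves Eq.~\eqref{eq:plateau}.

The constant is not meant as a numerical estimate. What it establishes is that the loss of veto dependence seen in some large-$N_c$ simulations \cite{BH} occurs, as $t\to\infty$, for every $R>0$, every bounded region and every $N_c$.

The anti-$k_t$ algorithm behaves differently. Take a $q\bar q$ pair along the axis, and let $\cV$ be the slice $|\eta|<\Delta\eta/2$ with $\Delta\eta>2R+2\delta$. With strong ordering, each gluon lies within $R$ of the axis of its anti-$k_t$ jet. An event can therefore pass the veto only if the core $|\eta|<\Delta\eta/2-R$ contains no gluon.

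Suppose that the core is empty, and take $|\eta|<\Delta\eta/2-R-\delta$. Expanding the hyperbolic cotangent in Eq.~\eqref{eq:J} in exponentials shows that the azimuthal average of $f(x;x_i)$ is $\operatorname{sgn}(\eta-\eta_i)/\sqrt2$. On a singlet, the average of $J_1^a$ is then $\sqrt2\,Q_-^a$, where $Q_-$ is the total color charge at negative rapidity. The Cauchy--Schwarz inequality gives
\begin{equation}
\int\frac{\dd\phi}{2\pi}\,\gamma(x)\ge2\tr\left[Q_-^2\,\hat\rho\,\right]\ge2C_F .
\end{equation}
The last step holds because one quark (or antiquark) and any number of gluons form only representations of $N_c$-ality $\pm1$, among which the fundamental has the smallest Casimir. Integrating this rate over $\eta$ bounds the probability that the core stays empty, so that at any $N_c$
\begin{equation}
\Sigma^{\text{anti-}k_t}(t)\le\exp\left[-2C_F(\Delta\eta-2R-2\delta)\,t\right].
\label{eq:akt}
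\end{equation}
The ratio of the $k_t$ to the anti-$k_t$ gap fraction therefore grows at least exponentially in $t$.

\section{Conclusion}
\label{sec:Con}

We have proved the any-order formula for $k_t$ clustering proposed in Ref.~\cite{KK} and summed it. Because only finitely many jets fit in the vetoed region, the result is a finite sum of unclustered evolutions, valid with full color. It brings $k_t$ clustering within reach of the BMS and Langevin equations, and its truncations bound the distribution from both sides. For primary emissions it gives the CLs in closed form and settles the convergence of both their series and their exponent. In the full theory, the $k_t$ gap fraction tends to a non-zero constant at large $t$.

These results hold at single-logarithmic accuracy, without Glauber phases, for a fixed bounded region away from the hard partons. The termination of the sum and the bounds \eqref{eq:radius} and \eqref{eq:plateau} are not claimed for observables such as the jet mass, which are sensitive to radiation collinear to a hard parton. Beyond primary emissions, the terms $S_m$ still require a numerical solution of the unclustered evolution, which we have not attempted. Since $M$ grows like $|\cV|/R^2$, the inequalities \eqref{eq:Bonf} are the natural starting point for such a calculation at $N_c=3$. It would also be interesting to see whether the expansion in jets simplifies the subleading evolution of Ref.~\cite{BHS}.

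\appendix*
\section{Conservation of probability}

The relation $\tr[(\bR+\bV)\rho]=0$ conserves probability, provided that infinitely many gluons cannot be emitted in a finite time. This needs checking at finite $N_c$, where the emission rate can grow like the square of the multiplicity.

Start from any singlet state of finitely many partons, and freeze the evolution at the $n$th emission. All rates are then bounded and probability is conserved. For a real function $u$ of direction, define $Q^a[u]=\sum_iu(x_i)T_i^a$ and $Q[u]^2=Q^a[u]Q^a[u]$. These charges satisfy $[Q^a[u],Q^b[u']]=if^{abc}Q^c[uu']$, and $J^a_\lambda(x)=Q^a[\varphi]$ with $\varphi=f^\lambda(x;\cdot)$.

On singlets a constant may be subtracted from $u$. For a gluon at $x$ we use $h=u-u(x)$, to which that gluon does not contribute. By Eq.~\eqref{eq:RV}, the real and virtual terms for given $x$ and $\lambda$ then change $Q[u]^2$ at the rate
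\begin{equation}
-\tfrac12\big[Q^a[\varphi],\big[Q^a[\varphi],Q[h]^2\big]\big]
=N_c\left(Q[\varphi h]^2-\tfrac12\big\{Q^b[\varphi^2h],Q^b[h]\big\}\right).
\label{eq:closure}
\end{equation}
This is the familiar linear, BFKL-type, evolution of two-charge correlators (cf.\ Ref.~\cite{MM}).

Let $q(t)=\sup_{|u|\le1}\langle\tr[Q[u]^2\hat\rho\,]\rangle$. The regulated $f$ is bounded by some $f_{\max}$, and $|h|\le2$. By the Cauchy--Schwarz inequality, the average of Eq.~\eqref{eq:closure} over the histories not yet frozen is at most $8N_cf_{\max}^2\,q(t)$. The range of $x$ is finite, so $q(t)\le q(0)+C\int_0^tq(s)\,\dd s$ with $C$ independent of $n$. Gronwall's inequality gives $q(t)\le q(0)e^{Ct}$.

The mean emission rate is at most $2f_{\max}^2\,q(t)\int_{|\eta|<Y}\dd x$. The mean multiplicity at time $t$ is therefore bounded uniformly in $n$. The probability of reaching the $n$th emission by that time is then $\mathcal O(1/n)$, and the weights of the histories \eqref{eq:history} add up to one.

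\end{document}
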